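\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\cs}{\ensuremath{\mathrm{\Omega}}}
\newcommand{\zj}{\mathbf{0}'}
\newcommand{\zjj}{\mathbf{0}''}
\newcommand{\leT}{\le_{\mathrm{T}}}
\newcommand{\leLR}{\le_{\mathrm{LR}}}
\newcommand{\rs}{\mathord{\upharpoonright}}

\begin{document}

\title{The Dunford--Zygmund ergodic theorem fails for some Martin-L\"of random points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
For computable data, Birkhoff's ergodic theorem holds at every Martin-L\"of random point. We prove that its classical extension to several transformations, due to Dunford and Zygmund, does not. There are two computable transformations preserving the uniform measure, and a Martin-L\"of random point at which the averages of the first bit have no limit.

\medskip
We also show that the counterexamples appear at the second Turing jump. First, every sequence that computes $\zjj$ becomes a counterexample when it is joined with independent random bits. For Markov operators no extra bits are needed. Second, for any number of transformations or operators and any bounded lower semicomputable function, a random counterexample $x$ must satisfy $\zj\leLR x$ and $\zjj\leLR x\oplus\zj$. In particular, the theorem does hold at Chaitin's number and at every other $\zj$-computable random point.
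\end{abstract}

\section{Introduction}

Let $T$ be a measure-preserving transformation of a probability space, and write
\[
A^T_nf=\frac1n\sum_{i<n}f\circ T^i .
\]
By Birkhoff's theorem these averages converge almost everywhere. In 1951, Dunford~\cite{Dunford} and Zygmund~\cite{Zygmund} extended this to several measure-preserving transformations $T_1,\ldots,T_d$, which need not commute. If $f$ is bounded (or lies in $L_p$ for some $p>1$), then
\begin{equation}\label{eq:dz}
A^{T_1}_{n_1}\cdots A^{T_d}_{n_d}f(x)=\frac{1}{n_1\cdots n_d}\sum_{i_1<n_1}\cdots\sum_{i_d<n_d}f\bigl(T_d^{i_d}\cdots T_1^{i_1}x\bigr)
\end{equation}
has a limit as $\min(n_1,\ldots,n_d)\to\infty$, for almost every $x$. Dunford and Schwartz~\cite{DS} proved the same when the operators $f\mapsto f\circ T_l$ are replaced by measure-preserving Markov operators (see also~\cite{Krengel}).

Martin-L\"of's definition is meant to describe the individual points that obey the laws of probability, and van Lambalgen~\cite{vL} asked whether the ergodic theorem is among the laws it captures. V'yugin~\cite{Vyugin} showed that Birkhoff's theorem is, for computable functions. The Shannon--McMillan--Breiman theorem is captured too~\cite{Hochman,Hoyrup12}. For an ergodic transformation, Bienvenu, Day, Hoyrup, Mezhirov and Shen~\cite{BDHMS}, and independently Franklin, Greenberg, Miller and Ng~\cite{FGMN}, extended V'yugin's result to effectively open sets and lower semicomputable functions. Without ergodicity, convergence for such functions was proved at weakly $2$-random points by Franklin and Towsner~\cite{FT}, and at Oberwolfach random points by Miyabe, Nies and Zhang~\cite{MNZ}. Franklin and Towsner also showed that Martin-L\"of randomness is necessary in V'yugin's theorem.

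These results suggest that Martin-L\"of randomness suffices for the pointwise ergodic theorems, at least when all the data are computable. In this paper we show that it does not: the Dunford--Zygmund theorem fails at a Martin-L\"of random point, already for $d=2$. To our knowledge this is the first classical pointwise ergodic theorem shown to fail in this way.

The failure is also of an unusual kind. Lebesgue's density theorem for effectively closed sets fails at every random point that computes the halting problem $\zj$, and every random point where it fails is almost complete, in the sense of the reducibility $\leLR$~\cite{BHMN}. We obtain a picture of the same shape \emph{one jump higher}. Call a Martin-L\"of random sequence $x$ \emph{bad} if the Dunford--Schwartz theorem fails at $x$ for some computable data and the uniform measure. Then
\[
\zjj\leT x\quad\Longrightarrow\quad x\text{ is bad}\quad\Longrightarrow\quad \zj\leLR x\ \text{ and }\ \zjj\leLR x\oplus\zj .
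\]
If $\leLR$ is replaced by $\leT$, the last condition becomes the first one. In particular, Chaitin's number, the usual source of counterexamples, is not bad.

In Section~\ref{sec:counter} we construct the counterexamples. We extract a combinatorial property from the assumption $\zjj\leT x$ (Section~\ref{sec:itin}), use it to build a sequence of partitions (Section~\ref{sec:cut}), and turn the partitions into operators and transformations (Section~\ref{sec:ops}). In Section~\ref{sec:positive} we prove the positive result, for all computable measures and all~$d$. The main step is a study of the limit distribution of a random orbit (Sections~\ref{sec:limit} and~\ref{sec:heavy}). The transformations can then be added one at a time (Section~\ref{sec:induction}), and Markov operators reduce to transformations (Section~\ref{sec:markov}).

\medskip
We denote Cantor space by $\cs$ and its uniform measure by $\lambda$. ``Random'' means Martin-L\"of random, and we refer to~\cite{DH} for the standard facts about this notion. A \emph{computable transformation} is a partial computable map defined almost everywhere. Such a map is defined at every random point, and sends it to a point that is random for the (computable) image measure. A \emph{computable Markov operator} preserving $\mu$ is an operator
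\[
Pf(y)=\int f(\varphi(y,z))\,\mathrm{d}\lambda(z),
\]
where $\varphi$ is a partial computable map, defined almost everywhere, that sends $\mu\times\lambda$ to $\mu$. Limits in several indices are taken as the smallest index tends to infinity.

\section{A counterexample}\label{sec:counter}

\begin{theorem}\label{thm:counter}
Let $x\in\cs$ compute $\zjj$, and let $f(\omega)$ be the first bit of $\omega$.
\begin{itemize}
\item[\textup{(a)}] There are computable $\lambda$-preserving Markov operators $P,Q$ such that
\[
\frac1{mn}\sum_{i<m}\sum_{j<n}P^iQ^jf(x)
\]
has no limit.
\item[\textup{(b)}] There are computable $\lambda$-preserving transformations $T,S$ of $\cs$ such that $A^T_mA^S_nf(x\oplus z)$ has no limit, for every $z$ that is random relative to $x$.
\end{itemize}
\end{theorem}

By the Ku\v{c}era--G\'acs theorem some random $x$ computes $\zjj$. For this $x$ the point $x\oplus z$ in (b) is random, by van Lambalgen's theorem. So we get:

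\begin{corollary}
The Dunford--Zygmund theorem fails at some Martin-L\"of random point, for two computable transformations preserving the uniform measure and the indicator function of a cylinder.
\end{corollary}

Let us first explain the plan. We want the $T$-orbit to stay in an effectively open set, but to spend most of its time in parts of this set that are enumerated arbitrarily late. The transformation $S$ will measure this lateness, and the two iterated limits will then disagree.

To get such an orbit, we repeatedly attach to $x$ three times as much recent material as it already carries. After $j$ steps $x$ carries about $4^j$ times its own weight. If $x$ is random, the set of points that make $j$ steps cannot have exponentially small measure. So the same material has to be used many times, and the difficulty is to keep it from being diluted by old material. This is where $\zjj$ is needed.

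\subsection{Itineraries}\label{sec:itin}

We identify reals in $[0,1)$ with their binary expansions, and write $[\rho]$ for the half-open dyadic interval given by a string $\rho$. Fix a lower semicomputable random real $\alpha\in(0,1)$, for example Chaitin's number.

\begin{lemma}\label{lem:itin}
Let $\xi\in\cs$ compute $\zjj$. There is an algorithm that, with any oracle $y$, outputs a finite or infinite sequence of strings $\sigma_1(y)\prec\sigma_2(y)\prec\ldots$, all ending in~$1$, with the following properties.
\begin{itemize}
\item[\textup{(i)}] For $y=\xi$ the sequence is infinite and consists of prefixes of $\alpha$.
\item[\textup{(ii)}] For every $j\ge1$ and every string $\rho$,
\[
\lambda\{y:\sigma_{j+1}(y)\text{ is defined and }\sigma_j(y)\preceq\rho\preceq\sigma_{j+1}(y)\}\le\tfrac14\,8^{-j}\,2^{-|\rho|}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma\in(0,1)$ be lower semicomputable and random relative to $\alpha$. Running the approximation of $\gamma$ for $|\rho|$ steps with oracle $\rho$, we get computable rationals $\gamma_\rho\in[0,1)$ that do not decrease when $\rho$ is extended, and satisfy $\gamma=\sup_n\gamma_{\alpha\rs n}$. Both $\alpha$ and $\gamma$ are $\zjj$-computable, so $\alpha=\Phi^\xi$ and $\gamma=\Psi^\xi$ for some Turing functionals $\Phi,\Psi$. Put
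\[
D_0(\rho,\tau)=\{y:\Phi^y\succeq\rho\text{ and }\Psi^y\succeq\tau\}.
\]

We claim that for some integer $C$ and all $n,m$,
\begin{equation}\label{eq:rect}
\lambda\bigl(D_0(\alpha\rs n,\gamma\rs m)\bigr)\le C\,2^{-n-m/2}.
\end{equation}
(This is a variant of a lemma of Miller and Yu~\cite{MY}.) Given $C$, call a pair $(\rho,\tau)$ \emph{large} if $\lambda(D_0(\rho,\tau))>C2^{-|\rho|-|\tau|/2}$. Fix $m$, and consider the large pairs with $|\tau|=m$ in which $\rho$ is minimal for the given $\tau$. Their sets $D_0(\rho,\tau)$ are disjoint, so their rectangles $[\rho]\times[\tau]$ have total area at most $2^{-m/2}/C$. Summing over $m$, the rectangles of all large pairs form an effectively open subset of $\cs^2$ of measure at most $4/C$. The pair $(\alpha,\gamma)$ is random by van Lambalgen's theorem, so it avoids this set for some $C$. This proves~\eqref{eq:rect}.

For even $|\tau|$, let $D(\rho,\tau)$ be obtained by enumerating $D_0(\rho,\tau)$ and stopping before the measure exceeds $C2^{-|\rho|-|\tau|/2}$. By~\eqref{eq:rect}, we have $\xi\in D(\rho,\tau)$ whenever $\rho\prec\alpha$ and $\tau\prec\gamma$. Put $m_j=6j+2c$, where $2^c\ge4C$.

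With oracle $y$, the algorithm finds $\sigma_j$ as follows. It computes $\tau_j=\Psi^y\rs m_j$. It then searches for a prefix $\sigma$ of $\Phi^y$ that ends in $1$, is longer than all previous outputs, and satisfies $\gamma_\sigma\in[\tau_j]$. If $j\ge2$, it also waits until $y\in D(\rho,\tau_{j-1})$ is confirmed for all $\rho\preceq\sigma$. Then it outputs $\sigma_j=\sigma$.

For $y=\xi$ all the searches succeed, because $\alpha$ and $\gamma$ are irrational. This gives~(i). Now suppose that $\sigma_j(y)\preceq\rho\preceq\sigma_{j+1}(y)$. Both $\gamma_{\sigma_j}$ and $\gamma_{\sigma_{j+1}}$ lie in $[\tau_j]$, and $\gamma_\rho$ lies between them. So $\tau_j=\gamma_\rho\rs m_j$, a string that does not depend on $y$. Hence the set in (ii) is contained in $D(\rho,\gamma_\rho\rs m_j)$, whose measure is at most $C2^{-|\rho|-3j-c}\le\frac14 8^{-j}2^{-|\rho|}$.\qed
\end{proof}

\subsection{Cutting and merging}\label{sec:cut}

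We work in $Y=[-1,1)$ with normalized Lebesgue measure. The left half $H=[-1,0)$ is identified with the space of oracles, so $\xi$ is an irrational point of $H$. The right half $[0,1)$ is a supply of material. We use a relative of the cutting and stacking method (see~\cite{FT} for its use in this area), in which intervals of different lengths may be put together.

A \emph{block} is a finite family of disjoint half-open intervals $J_1,\ldots,J_h\subset Y$ with rational endpoints. Its \emph{volume} is $v=\sum_l|J_l|$. For each $r\in[0,1)$, the points at relative position $r$ in $J_1,\ldots,J_h$ form a \emph{class}, and the point in $J_l$ gets \emph{weight} $|J_l|/v$ in this class. If $Y$ is partitioned into finitely many blocks, then weighted averaging over classes is the conditional expectation with respect to the partition into classes. In particular, it preserves the measure.

We use two operations. \emph{Cutting} a block at a rational relative position gives two blocks, and changes neither the classes nor the weights. \emph{Merging} several blocks means taking the union of their families of intervals; each new class is a union of old ones. We start with one-interval blocks and perform finitely many operations at each stage $s=1,2,\ldots$ Let $E_s$ be the averaging operator after stage $s$. Since the partitions into classes get coarser,
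\begin{equation}\label{eq:nested}
E_sE_t=E_{\max(s,t)}.
\end{equation}

\begin{lemma}\label{lem:part}
Let $\xi\in H$ compute $\zjj$. There is a computable process of this kind, and a function $b\colon Y\to\{1,2,\ldots,\infty\}$, with the following properties.
\begin{itemize}
\item[\textup{(i)}] The set $\{b\le t\}$ is a finite union of rational intervals, computable from $t$.
\item[\textup{(ii)}] At every stage, $b$ is finite on the class of $\xi$.
\item[\textup{(iii)}] For every $t$ we have $E_s\chi_{\{b>t\}}(\xi)\ge2/3$ for all sufficiently large $s$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the algorithm of Lemma~\ref{lem:itin}, and a computable increasing sequence of positive rationals $\alpha_s\to\alpha$. A string $\sigma$ is \emph{current} at stage $s$ if $\alpha_s\in[\sigma]$.

Initially all points are \emph{untouched}, and untouched points always lie in one-interval blocks. Every other block has an \emph{address} $\sigma$, a \emph{level} $j\ge1$, and a distinguished interval $J\subset H$, its \emph{leader}. Its volume will be $4^{j-1}|J|$, and $\sigma_j(y)=\sigma$ will hold for all $y\in J$. When a block is cut, both parts inherit this structure. At any moment, \emph{region} $\rho$ consists of the untouched points of $[\rho]\subset[0,1)$ and of all blocks whose address extends or equals $\rho$.

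\medskip
\emph{The construction.} At stage $s$ we go through the dyadic intervals $J\subset H$ of length $2^{-s}$. For each of them we run the algorithm for $s$ steps on the corresponding $s$ oracle bits, and make one of the following moves if it applies. In both cases we first cut so that $J$ is a whole interval of its block.
\begin{itemize}
\item \emph{Birth.} Suppose $J$ is untouched, and $\sigma_1$ has been output and is current. Then $\{J\}$ becomes a block with address $\sigma_1$, level $1$ and leader $J$.
\item \emph{Step.} Suppose $J$ lies in the leader of a block of level $j$, and $\sigma_{j+1}=\pi1$ has been output and is current. Cut off the same fraction of every block in region $\pi0$, including the untouched ones, so that the pieces have total volume $3\cdot4^{j-1}|J|$. Call these pieces the \emph{sample}. Merge the sample with the block of $J$. The result has address $\pi1$, level $j+1$ and leader $J$.
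\end{itemize}
A point becomes \emph{touched} when it is born or sampled. Let $b(y)$ be the first stage at which this happens to $y$, or $\infty$ if it never does. Then (i) is clear.

\medskip
\emph{The contents of a sample.} We must check that the sample can always be taken, and see what it contains. Consider a step to the address $\pi1$, put $\rho=\pi0$, and look at the history of region $\rho$ up to and including this step. During this time $\alpha_s$ is never to the right of $[\pi]$.

Suppose a sample is taken during this time from a region $\pi'0$ that meets region $\rho$. Then $\pi'0$ and $\rho$ are comparable. We cannot have $\pi'0\preceq\pi$, since the current string $\pi'1$ would then lie to the right of $[\pi]$. So either $\pi'=\pi$, or $\pi'\succeq\rho$. In the second case the sample is moved within region $\rho$. Also, a block that makes a step only extends its address, so it does not leave the region.

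Thus material leaves region $\rho$ only as samples for steps to $\pi1$. By Lemma~\ref{lem:itin}(ii), applied to the string $\pi1$, these samples require a total volume of at most
\[
\sum_{j\ge1}3\cdot4^{j-1}\cdot\tfrac14\,8^{-j}\,2^{-|\rho|}=\tfrac3{16}\,2^{-|\rho|}.
\]
The region initially has volume $2^{-|\rho|}$. So its volume stays at least $\frac{13}{16}2^{-|\rho|}$, and the sample can be taken.

Next we see what enters the region. An address $\pi'1\succeq\rho$ satisfies $\pi'\succeq\rho$, because $\rho$ ends in $0$. The sample for a step to such an address is therefore already in the region. So material enters only by births, and by blocks that step from an address $\sigma_j\prec\rho$ to an address $\sigma_{j+1}\succeq\rho$. Call the points of these blocks \emph{foreign}, and all other points of the region \emph{native}. By Lemma~\ref{lem:itin}(ii), the foreign points have total volume at most
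\[
\sum_{j\ge1}4^{j-1}\cdot\tfrac14\,8^{-j}\,2^{-|\rho|}=\tfrac1{16}\,2^{-|\rho|}.
\]

Each interval in the region is entirely foreign or entirely native, and the sample takes the same fraction of each. So at most $1/13$ of the sample is foreign. In every class of the new block, the native points from the sample therefore have weight at least
\[
\frac34\cdot\frac{12}{13}>\frac23 .
\]
Each of these points was first touched at a stage when $\pi$ was current. Indeed, it was either born at an address extending $\rho$, or it belongs to $[\rho]$ and was first sampled from a region $\pi'0$ with $\pi'\succeq\pi$.

\medskip
\emph{The point $\xi$.} The strings $\sigma_j(\xi)$ are prefixes of $\alpha$. Each of them becomes current and then stays current. A block with a current address is never sampled. So $\xi$ is born, stays in a leader forever, and makes infinitely many steps. Its class changes only at these steps, and consists of $\xi$ and of points that have been touched. This proves (ii).

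Fix $t$. A sufficiently long prefix $\pi$ of $\alpha$ is not current at any stage $s\le t$, since $\alpha_t<\alpha$. So after every sufficiently late step of $\xi$, the points with $b>t$ have weight at least $2/3$ in its class. This proves (iii).\qed
\end{proof}

\subsection{From partitions to transformations}\label{sec:ops}

It remains to add a two-state chain that moves slowly where $b$ is large. V'yugin~\cite{Vyugin} used such slow chains to show that the speed of convergence in Birkhoff's theorem need not be computable.

\begin{proof}[of Theorem~\ref{thm:counter}]
Identify $\cs$ with $\{0,1\}\times Y$, up to a countable set, as follows. The first bit $u$ is kept, the second bit selects a half of $Y$, and the other bits give a point of that half. We let the second bit of $x$ select $H$. Replacing $f$ by $1-f$ does not affect convergence, so we may assume that $x$ starts with~$1$. Then $x=(1,\xi)$, where $\xi\in H$ computes $\zjj$, and $f(u,y)=u$.

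Apply Lemma~\ref{lem:part}, and put $\theta(y)=2^{-b(y)}$, with $2^{-\infty}=0$. By part (i) of that lemma, $\theta$ is computable on irrational points.

\medskip
(a) Let $P$ keep $u$ fixed and act on $y$ as $\sum_{s\ge1}2^{-s}E_s$. Let $Q$ keep $y$ fixed and flip $u$ with probability $\theta(y)/2$. Both are computable Markov operators preserving $\lambda$, and
\[
Q^jf(1,y)=\tfrac12+\tfrac12(1-\theta(y))^j .
\]
By~\eqref{eq:nested}, for $i\ge1$ the operator $P^i$ is the expectation of $E_s$, where $s$ is the maximum of $i$ independent geometric variables. This maximum tends to infinity with $i$, so Lemma~\ref{lem:part}(iii) gives
\begin{equation}\label{eq:late}
\liminf_{i\to\infty}P^i\chi_{\{b>t\}}(\xi)\ge2/3\qquad\text{for every }t.
\end{equation}

Let $a_{m,n}$ be the average in the statement. By Lemma~\ref{lem:part}(ii), $\theta$ is positive at every point that $P$ can reach from $\xi$. By dominated convergence, $\lim_na_{m,n}=1/2$ for each $m$. On the other hand, $Q^jf(1,y)$ is always at least $1/2$, and it is at least $1-n2^{-t}$ when $j<n$ and $b(y)>t$. So~\eqref{eq:late} gives $\liminf_ma_{m,n}\ge5/6$ for each $n$. Hence $a_{m,n}$ has no limit.

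\medskip
(b) We make the random choices part of the state. Split a sequence $z\in\cs$ into independent uniform variables $v_0,v_1,\ldots$ and $w_0,w_1,\ldots$ in $[0,1]$. Each $v_i$ is used to choose an integer $s_i\ge1$, with probability $2^{-s_i}$, and then a point $\varphi(y,v_i)$ of the stage-$s_i$ class of $y$, according to the weights. For this choice the points of the class are listed from left to right, so the result depends on $y$ only through that class.

The transformation $T$ replaces $y$ by $\varphi(y,v_0)$ and shifts the sequence $(v_i)$. The transformation $S$ flips $u$ if $w_0<\theta(y)/2$ and shifts the sequence $(w_j)$. Each leaves the other coordinates unchanged. Both are computable almost everywhere and preserve the uniform measure on $\cs\times\cs$, which we identify with $\cs$ by $\oplus$.

Put $y_0=\xi$, $y_{i+1}=\varphi(y_i,v_i)$, and
\[
L_t=\limsup_{m\to\infty}\frac1m\,\#\{i<m:b(y_i)>t\}.
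\]
By~\eqref{eq:late} and Fatou's lemma, the expectation of $L_t$ is at least $2/3$. If $s_i\ge s_k$ for all $k<i$, then $y_i$ lies in the stage-$s_i$ class of $\xi$, and so $y_{i+1}=\varphi(\xi,v_i)$. The sequence $(s_i)$ is almost surely unbounded, and in that case a change of finitely many $v_i$ changes only finitely many $y_i$. By Kolmogorov's $0$-$1$ law, $L_t\ge2/3$ almost surely, for every $t$.

Write $a_{m,n}(z)=A^T_mA^S_nf(x\oplus z)$. For almost every $z$ the following two statements hold.
\begin{itemize}
\item For each $n$ we have $\limsup_ma_{m,n}(z)\ge2/3$. Indeed, choose $t$ with $2^{-t}<\min_{j<n}w_j$. If $b(y_i)>t$, then no flip occurs in the first $n$ applications of $S$ to $T^i(x\oplus z)$. So the upper limit is at least $L_t$.
\item For each $m$ we have $\lim_na_{m,n}(z)=1/2$. Indeed, all $b(y_i)$ are finite. For each of the countably many positive values of $\theta$, the two-state chain driven by $(w_j)$ almost surely spends half of its time in each state.
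\end{itemize}
So for every $N$ and almost every $z$, two of the values $a_{m,n}(z)$ with $m,n\ge N$ differ by more than $1/7$. The sequences $z$ for which a finite computation with oracle $x$ confirms this form an $x$-effectively open set of measure $1$. Such a set contains every $z$ that is random relative to $x$.\qed
\end{proof}

\begin{remark}
V'yugin's proof rests on Bishop's upcrossing inequality, and our example shows that this inequality has no analogue for the averages~\eqref{eq:dz}. Take $T,S$ as above for a random $x$. Consider the set of points at which $A^T_mA^S_nf$ makes $k$ jumps larger than $1/7$ along some increasing chain of pairs $(m,n)$. Its measure is not bounded by any computable sequence tending to $0$. Otherwise these sets would give a Martin-L\"of test covering $x\oplus z$.
\end{remark}

\section{An effective version of the Dunford--Zygmund theorem}\label{sec:positive}

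We now show that an assumption close to $\zjj\leT x$ was necessary. Let us recall two notions.

We write $A\leLR B$ if every sequence that is random relative to $B$ is random relative to $A$. This is weaker than $A\leT B$. By a theorem of Kjos-Hanssen, Miller and Solomon~\cite{KMS}, it is equivalent to the inequality $K^B\le K^A+O(1)$ for prefix complexity. Call a pair $e=(w,n)$, made of a string and a natural number, a \emph{request} of weight $p_e=2^{-n}$. The set
\[
R^A=\{(w,n):n\ge K^A(w)\}
\]
is $A$-enumerable and has total weight at most $2$. By the Kraft--Chaitin theorem, $A\leLR B$ holds as soon as $R^A$ is contained in a $B$-enumerable set of finite total weight.

Let $\mu$ be a computable measure. A \emph{left-c.e.\ bounded test} is a sequence of uniformly effectively open sets $G_s$ with $\mu(G_s)\le\beta-\beta_s$, where $(\beta_s)$ is a computable strictly increasing sequence of reals with finite limit $\beta$. The test \emph{captures} the points of $\bigcap_sG_s$. A point is \emph{Oberwolfach random} if no such test captures it~\cite{BGKNT}. For the uniform measure, a random point $x$ that is not Oberwolfach random satisfies $\zj\leLR x$~\cite{BGKNT}.

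Call a $\mu$-random point $x$ \emph{exceptional} if it is not Oberwolfach random and $\zjj\leLR x\oplus\zj$. Call every other $\mu$-random point \emph{tame}.

\begin{theorem}\label{thm:positive}
Let $\mu$ be a computable measure on $\cs$, let $T_1,\ldots,T_d$ be computable $\mu$-preserving transformations, and let $f\colon\cs\to[0,1]$ be lower semicomputable. Then $A^{T_1}_{n_1}\cdots A^{T_d}_{n_d}f(x)$ has a limit at every tame point $x$.
\end{theorem}

Some $\zjj$-computable sequence is random relative to $\zj$, so $\zjj\not\leLR\zj$. Therefore every $\zj$-computable random point is tame. This includes Chaitin's number, which is not Oberwolfach random.

In the proof we may assume that \emph{the transformations are total}. Indeed, let $M$ be the set of words in $T_1,\ldots,T_d$, and map a point $y$ to the family $(w(y))_{w\in M}$ in $\cs^M\cong\cs$. This computable map turns each $T_l$ into a total computable shift that preserves the image measure, and turns $f$ into a function of one coordinate. It sends a random point to a random point of the same Turing degree. Left-c.e.\ bounded tests can be pulled back along it. So it sends tame points to tame points.

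\subsection{The limit measure of an orbit}\label{sec:limit}

Fix a total computable $\mu$-preserving transformation $T$, and write $A_m=A_m^T$. V'yugin's theorem~\cite{Vyugin} says that $A_mg(x)$ converges for every computable $g\colon\cs\to\mathbb{R}$ and every $\mu$-random $x$. The limits define a $T$-invariant probability measure $\mu_x$, which need not be computable. Such measures were studied by Hoyrup~\cite{Hoyrup13}. Approximating an open set $U$ from inside by clopen sets, we get
\begin{equation}\label{eq:open}
\liminf_mA_m\chi_U(x)\ge\mu_x(U).
\end{equation}

We also need the maximal ergodic theorem~\cite{Krengel}: if $\nu$ is a $T$-invariant probability measure and $g$ is integrable, then the integral of $g$ over $\{\sup_mA_mg>0\}$ is non-negative. For $g=\eta\chi_G-\varepsilon\chi_C$ it gives
\begin{equation}\label{eq:ratio}
\nu\bigl\{y\in C:(\exists m)\ \eta\,A_m\chi_G(y)>\varepsilon\,A_m\chi_C(y)\bigr\}\le\frac{\eta}{\varepsilon}\,\nu(G).
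\end{equation}
In particular, for $C=\cs$ and $\eta=1$,
\begin{equation}\label{eq:max}
\nu\bigl\{\sup\nolimits_mA_m\chi_G>\varepsilon\bigr\}\le\nu(G)/\varepsilon .
\end{equation}

\begin{lemma}\label{lem:random}
If $x$ is $\mu$-random, then $\mu_x$-almost every point is $\mu$-random.
\end{lemma}

\begin{proof}
Let $(V_k)$ be a universal Martin-L\"of test with $\mu(V_k)\le4^{-k}$. By~\eqref{eq:max}, the uniformly effectively open sets $\{\sup_mA_m\chi_{V_k}>2^{-k}\}$ have measure at most $2^{-k}$. So $x$ lies in only finitely many of them. By~\eqref{eq:open}, $\mu_x(V_k)\le2^{-k}$ for all large $k$.\qed
\end{proof}

\subsection{Orbits that fail a test}\label{sec:heavy}

Call a $\mu$-random point $x$ \emph{heavy} if there are a left-c.e.\ bounded test $(G_s)$ and a rational $\varepsilon>0$ such that
\[
\limsup_mA_m\chi_{G_s}(x)>\varepsilon\qquad\text{for every }s.
\]
A heavy point is not Oberwolfach random: by~\eqref{eq:max}, the sets $\{\sup_mA_m\chi_{G_s}>\varepsilon\}$ form a left-c.e.\ bounded test that captures it.

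The main observation is that a heavy point is random in a weak sense for its own limit measure, \emph{relative to $\zj$}. This is the source of the second jump. The proof pays for wrong guesses about $\zj$ with the increments of $\beta$, in the spirit of the LR-hardness arguments of~\cite{BGKNT,BHMN}.

We use the following standard approximation. Suppose that $I$ is a $Z'$-enumerable set of objects with computable rational weights, of total weight at most an integer $c$. Then
\begin{quote}
$(*)$ there is a $Z$-computable sequence of finite sets $I_s$, each of weight at most $c$, such that every element of $I$ lies in $I_s$ for all large $s$.
\end{quote}
To get $I_s$, enumerate $I$ for $s$ steps using the stage-$s$ approximation of $Z'$, and stop before the weight exceeds $c$.

\begin{lemma}\label{lem:key}
Let $x$ be heavy. Let $I$ be a $\zj$-enumerable set of pairs $(C,\eta)$, where $C$ is clopen and $\eta$ is a positive rational, such that $\sum_{(C,\eta)\in I}\eta<\infty$. Then only finitely many pairs in $I$ satisfy both $x\in C$ and $\mu_x(C)<\eta$.
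\end{lemma}

\begin{proof}
Let $G_s$, $\beta_s$ and $\varepsilon$ witness that $x$ is heavy. For a pair $i=(C,\eta)$, let $H_{i,s}$ be the set in~\eqref{eq:ratio} with $G=G_s$. These sets are uniformly effectively open, and
\[
\mu(H_{i,s})\le(\eta/\varepsilon)(\beta-\beta_s).
\]
If $x\in C$ and $\mu_x(C)<\eta$, then $x\in H_{i,s}$ for every $s$. Indeed, $A_m\chi_C(x)<\eta$ for all large $m$, and $A_m\chi_{G_s}(x)>\varepsilon$ for infinitely many $m$.

Give the pair $(C,\eta)$ weight $\eta$, and take computable sets $I_s$ as in $(*)$. A \emph{run} of $i=(C,\eta)$ is a maximal interval of stages $[s,t)$, with $t\le\infty$, during which $i$ stays in these sets. With each run we associate an effectively open set $V_{i,s}$. We enumerate into it a finite initial part of the enumeration of $H_{i,s}$ whenever we find a stage $r$ in the run such that this part has measure less than $(2\eta/\varepsilon)(\beta_{r+1}-\beta_s)$. Then
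\[
\mu(V_{i,s})\le(2\eta/\varepsilon)(\beta_t-\beta_s),\qquad\text{where }\beta_\infty=\beta .
\]
Moreover, $V_{i,s}=H_{i,s}$ if the run is infinite. Summing over all runs of all pairs,
\[
\sum\mu(V_{i,s})\le\frac2\varepsilon\sum_r(\beta_{r+1}-\beta_r)\sum_{(C,\eta)\in I_r}\eta<\infty .
\]
So the sets $V_{i,s}$ form a Solovay test, and the random point $x$ lies in only finitely many of them. Since each pair in $I$ has an infinite run, the lemma follows.\qed
\end{proof}

This weak randomness becomes full randomness unless $x\oplus\zj$ computes $\zjj$. The argument is modelled on the way a difference test is used to compute the halting problem in~\cite{FN}.

\begin{lemma}\label{lem:dichotomy}
Let $x$ be heavy, and let $W\colon\cs\to[0,+\infty]$ be lower semicomputable relative to $\zj$, with $\int W\,\mathrm{d}\mu_x<\infty$. Then $W(x)<\infty$ or $\zjj\leT x\oplus\zj$.
\end{lemma}

\begin{proof}
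Assume that $W(x)=\infty$, and take an integer $c>\int W\,\mathrm{d}\mu_x$. The sets $O_n=\{W>c2^n\}$ are uniformly $\zj$-effectively open. They contain $x$, and $\mu_x(O_n)<2^{-n}$.

With oracle $\zj$, enumerate these sets together with a fixed set $B$ that is $\zj$-enumerable and has degree $\zjj$. If $n$ enters $B$, let $C_n$ be the clopen part of $O_n$ enumerated so far, and put $(C_n,2^{-n})$ into $I$. By Lemma~\ref{lem:key}, $x\notin C_n$ for all but finitely many $n\in B$. So, with finitely many exceptions, $n\in B$ if and only if $n$ enters $B$ before $x$ enters $O_n$. This can be decided with oracle $x\oplus\zj$.\qed
\end{proof}

\begin{lemma}\label{lem:exc}
Let $x$ be heavy. Let $Y_e$, for all requests $e$, be uniformly $\zj$-effectively open sets such that $\sum_ep_e\chi_{Y_e}$ is a bounded function. Suppose that, for some rational $\varepsilon>0$,
\[
\sup\nolimits_mA_m\chi_{Y_e}(x)>\varepsilon\qquad\text{for every }e\in R^{\zjj}.
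\]
Then $x$ is exceptional.
\end{lemma}

\begin{proof}
We already know that $x$ is not Oberwolfach random. Put
\[
Y_e^*=\{\sup\nolimits_mA_m\chi_{Y_e}>\varepsilon\},\qquad W=\sum_ep_e\chi_{Y_e^*}.
\]
The function $W$ is lower semicomputable relative to $\zj$. Applying~\eqref{eq:max} to the invariant measure $\mu_x$, we get
\[
\int W\,\mathrm{d}\mu_x\le\frac1\varepsilon\int\sum_ep_e\chi_{Y_e}\,\mathrm{d}\mu_x<\infty .
\]
If $W(x)=\infty$, then $\zjj\leT x\oplus\zj$ by Lemma~\ref{lem:dichotomy}. Otherwise $\{e:x\in Y_e^*\}$ has finite weight, is enumerable in $x\oplus\zj$, and contains $R^{\zjj}$. In both cases $\zjj\leLR x\oplus\zj$.\qed
\end{proof}

\subsection{Adding one transformation at a time}\label{sec:induction}

For ergodic $T$, the main theorem of~\cite{BDHMS,FGMN} says that a random orbit visits each effectively open set $U$ with frequency $\mu(U)$. Part (a) below is the corresponding statement for tame points, with $\mu_x$ in place of $\mu$. Part (b) allows us to iterate it.

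\begin{theorem}\label{thm:tame}
Let $T$ be a total computable $\mu$-preserving transformation, and let $x$ be tame.
\begin{itemize}
\item[\textup{(a)}] For every effectively open set $U$ we have $\lim_mA_m\chi_U(x)=\mu_x(U)$.
\item[\textup{(b)}] The measure $\mu_x$ is concentrated on the points that are tame for $\mu$.
\end{itemize}
\end{theorem}

\begin{proof}
In each case we assume the contrary and apply Lemma~\ref{lem:exc}.

\medskip
(a) By~\eqref{eq:open}, there is a rational $\varepsilon>0$ with $\limsup_mA_m\chi_U(x)>\mu_x(U)+\varepsilon$. Write $U$ as a computable increasing union of clopen sets $U_s$. The sets $G_s=U\setminus U_s$ form a left-c.e.\ bounded test, with $\beta_s=\mu(U_s)-2^{-s}$. Since $A_m\chi_{U_s}(x)\to\mu_x(U_s)\le\mu_x(U)$, we have
\[
\limsup_mA_m\chi_{G_s}(x)>\varepsilon\qquad\text{for every }s.
\]
So $x$ is heavy.

Apply $(*)$ to $R^{\zjj}$ to get $\zj$-computable sets $I_s$ of weight at most $2$, and put
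\[
Y_e=\bigcup_{s:\ e\in I_s}(U_{s+1}\setminus U_s).
\]
The sets $U_{s+1}\setminus U_s$ are disjoint, so $\sum_ep_e\chi_{Y_e}\le2$. If $e\in R^{\zjj}$, then $Y_e$ contains some $G_s$. By Lemma~\ref{lem:exc}, $x$ is exceptional, a contradiction.

\medskip
(b) By Lemma~\ref{lem:random}, the exceptional points must have positive $\mu_x$-measure. There are only countably many tests. So for some left-c.e.\ bounded test $(G_s)$, some integer $c$ and some rational $\varepsilon>0$, the Borel set
\[
Z=\bigcap_sG_s\ \cap\ \{y:K^{y\oplus\zj}\le K^{\zjj}+c\}
\]
satisfies $\mu_x(Z)>\varepsilon$. By~\eqref{eq:open}, applied to the sets $G_s$, the point $x$ is heavy.

For a request $e=(w,n)$, put
\begin{equation}\label{eq:ye}
Y_e=\{y:K^{y\oplus\zj}(w)\le n+c\}.
\end{equation}
These sets are uniformly $\zj$-effectively open, and $\sum_ep_e\chi_{Y_e}\le2^{c+1}$ by Kraft's inequality. If $e\in R^{\zjj}$, then $Y_e\supset Z$, so $\liminf_mA_m\chi_{Y_e}(x)>\varepsilon$ by~\eqref{eq:open}. Again Lemma~\ref{lem:exc} shows that $x$ is exceptional.\qed
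\end{proof}

Now we can follow the classical proof of the Dunford--Zygmund theorem, reading ``every tame point'' for ``almost every point''.

\begin{proof}[of Theorem~\ref{thm:positive}]
Call a family $(F_k)_{k\in\mathbb{N}^r}$ of uniformly computable functions $\cs\to[0,1]$ \emph{good} if it has a limit at every tame point. We claim that if $(F_k)$ is good, then so is the family $(A^T_mF_k)$ with $r+1$ indices, for every total computable $\mu$-preserving $T$.

Let $x$ be tame and let $\varepsilon>0$ be rational. Write $k\ge N$ if all coordinates of $k$ are at least $N$. The sets
\[
O_N=\{y:(\exists k,k'\ge N)\ |F_k(y)-F_{k'}(y)|>\varepsilon\}
\]
are effectively open and decreasing, and their intersection contains no tame point. By Theorem~\ref{thm:tame}(b), $\mu_x(O_N)<\varepsilon$ for some $N$. By Theorem~\ref{thm:tame}(a), $A_m\chi_{O_N}(x)<\varepsilon$ for all large $m$. Fix $k_0\ge N$. For these $m$ and all $k\ge N$,
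\[
|A_mF_k(x)-A_mF_{k_0}(x)|\le\varepsilon+A_m\chi_{O_N}(x)<2\varepsilon .
\]
Since $A_mF_{k_0}(x)$ converges and $\varepsilon$ is arbitrary, the family $A_mF_k(x)$ satisfies the Cauchy criterion. This proves the claim.

Write $f$ as the limit of a non-decreasing sequence of uniformly computable functions $f_t\colon\cs\to[0,1]$. This sequence is good, since it converges everywhere. Applying the claim $d$ times, we see that $A^{T_1}_{n_1}\cdots A^{T_d}_{n_d}f_t(x)$ has a limit in all $d+1$ indices jointly. For fixed $n_1,\ldots,n_d$ it tends to $A^{T_1}_{n_1}\cdots A^{T_d}_{n_d}f(x)$ as $t\to\infty$. So these averages have the same limit.\qed
\end{proof}

\subsection{Markov operators}\label{sec:markov}

\begin{theorem}\label{thm:markov}
Let $\mu$ be a computable measure on $\cs$, let $P_1,\ldots,P_d$ be computable Markov operators preserving $\mu$, and let $f\colon\cs\to[0,1]$ be lower semicomputable. Then
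\[
\frac1{n_1\cdots n_d}\sum_{i_1<n_1}\cdots\sum_{i_d<n_d}P_1^{i_1}\cdots P_d^{i_d}f(x)
\]
has a limit at every tame point $x$.
\end{theorem}

\begin{proof}
As in Section~\ref{sec:ops}, split $z\in\cs$ into $d$ infinite lists of independent random inputs, one list for each operator. Let $T_l$ move $y$ according to $P_l$, using the first input in the $l$-th list, and then shift that list. The $T_l$ are computable transformations preserving $\mu\times\lambda$. Viewing $f$ as a function of the first coordinate, we have
\[
P_1^{i_1}\cdots P_d^{i_d}f(x)=\int f\bigl(T_d^{i_d}\cdots T_1^{i_1}(x,z)\bigr)\,\mathrm{d}\lambda(z).
\]
By Theorem~\ref{thm:positive} and dominated convergence, it is enough to show that $(x,z)$ is tame for almost every $z$.

The pair is random for almost every $z$, by van Lambalgen's theorem. Suppose it is exceptional for a set of $z$ of positive measure. Then one test $(G_s)$ and one constant $c$, as in the proof of Theorem~\ref{thm:tame}(b), work for a set of $z$ of measure greater than some rational $\varepsilon>0$. The sets
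\[
\bigl\{y:\lambda\{z:(y,z)\in G_s\}>\varepsilon\bigr\}
\]
form a left-c.e.\ bounded test capturing $x$. With $Y_e$ as in~\eqref{eq:ye}, the set
\[
\bigl\{e:\lambda\{z:x\oplus z\in Y_e\}>\varepsilon\bigr\}
\]
is enumerable in $x\oplus\zj$, contains $R^{\zjj}$, and has weight at most $2^{c+1}/\varepsilon$. So $x$ is exceptional, a contradiction.\qed
\end{proof}

Theorems~\ref{thm:counter}(a) and~\ref{thm:markov} give the two implications stated in the introduction. There is a random sequence of degree exactly $\zjj$, and it is bad. So the oracle $\zjj$ in the necessary condition $\zjj\leLR x\oplus\zj$ cannot be replaced by any $A\not\leLR\zjj$.

These results stop short of an exact characterization: we do not know whether every bad point computes $\zjj$. Note also that our counterexample uses transformations that do not commute, and gives no negative result for commuting ones.

\begin{thebibliography}{BDH{\etalchar{+}}12}
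\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[BDHMS12]{BDHMS}
L.~Bienvenu, A.~Day, M.~Hoyrup, I.~Mezhirov, A.~Shen.
A constructive version of Birkhoff's ergodic theorem for Martin-L\"of random points.
\emph{Inform. and Comput.} 210 (2012), 21--30.

\bibitem[BGKNT16]{BGKNT}
L.~Bienvenu, N.~Greenberg, A.~Ku\v{c}era, A.~Nies, D.~Turetsky.
Coherent randomness tests and computing the $K$-trivial sets.
\emph{J. Eur. Math. Soc.} 18 (2016), 773--812.

\bibitem[BHMN14]{BHMN}
L.~Bienvenu, R.~H\"olzl, J.~S.~Miller, A.~Nies.
Denjoy, Demuth and density.
\emph{J. Math. Log.} 14 (2014), 1450004.

\bibitem[DH10]{DH}
R.~Downey, D.~Hirschfeldt.
\emph{Algorithmic Randomness and Complexity}. Springer, 2010.

\bibitem[Dun51]{Dunford}
N.~Dunford.
An individual ergodic theorem for non-commutative transformations.
\emph{Acta Sci. Math. (Szeged)} 14 (1951), 1--4.

\bibitem[DS56]{DS}
N.~Dunford, J.~T.~Schwartz.
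Convergence almost everywhere of operator averages.
\emph{J. Rational Mech. Anal.} 5 (1956), 129--178.

\bibitem[FGMN12]{FGMN}
J.~Franklin, N.~Greenberg, J.~S.~Miller, K.~M.~Ng.
Martin-L\"of random points satisfy Birkhoff's ergodic theorem for effectively closed sets.
\emph{Proc. Amer. Math. Soc.} 140 (2012), 3623--3628.

\bibitem[FN11]{FN}
J.~Franklin, K.~M.~Ng.
Difference randomness.
\emph{Proc. Amer. Math. Soc.} 139 (2011), 345--360.

\bibitem[FT14]{FT}
J.~Franklin, H.~Towsner.
Randomness and non-ergodic systems.
\emph{Mosc. Math. J.} 14 (2014), 711--744.

\bibitem[Hoc09]{Hochman}
M.~Hochman.
Upcrossing inequalities for stationary sequences and applications.
\emph{Ann. Probab.} 37 (2009), 2135--2149.

\bibitem[Hoy12]{Hoyrup12}
M.~Hoyrup.
The dimension of ergodic random sequences.
\emph{STACS 2012}, LIPIcs 14, 567--576.

\bibitem[Hoy13]{Hoyrup13}
M.~Hoyrup.
Computability of the ergodic decomposition.
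\emph{Ann. Pure Appl. Logic} 164 (2013), 542--549.

\bibitem[KMS12]{KMS}
B.~Kjos-Hanssen, J.~S.~Miller, R.~Solomon.
Lowness notions, measure and domination.
\emph{J. London Math. Soc.} 85 (2012), 869--888.

\bibitem[Kre85]{Krengel}
U.~Krengel.
\emph{Ergodic Theorems}. De Gruyter, 1985.

\bibitem[MY08]{MY}
J.~S.~Miller, L.~Yu.
On initial segment complexity and degrees of randomness.
\emph{Trans. Amer. Math. Soc.} 360 (2008), 3193--3210.

\bibitem[MNZ16]{MNZ}
K.~Miyabe, A.~Nies, J.~Zhang.
Using almost-everywhere theorems from analysis to study randomness.
\emph{Bull. Symb. Log.} 22 (2016), 305--331.

\bibitem[vL87]{vL}
M.~van Lambalgen.
\emph{Random Sequences}. PhD thesis, University of Amsterdam, 1987.

\bibitem[V'y98]{Vyugin}
V.~V.~V'yugin.
Ergodic theorems for individual random sequences.
\emph{Theoret. Comput. Sci.} 207 (1998), 343--361.

\bibitem[Zyg51]{Zygmund}
A.~Zygmund.
An individual ergodic theorem for non-commutative transformations.
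\emph{Acta Sci. Math. (Szeged)} 14 (1951), 103--110.

\end{thebibliography}

\end{document}
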